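\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sb}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Mnn}{{\mathbb M}^{n{\times}n}_{sym}}
\newcommand{\MD}{{\mathbb M}^{n{\times}n}_D}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\NN}{{\mathcal N}}
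\newcommand{\RR}{{\mathcal R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Rem}{{\rm Rem}}
\newcommand{\ol}{\overline}

\title[Residual shear strength and stability in plasticity with softening]
{Residual shear strength and the stability of quasistatic evolutions in plasticity with softening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when the decreasing branch of the stress-strain response is stable in small strain plasticity with softening, with no gradient or nonlocal regularization. The threshold is the shear strength of the fully softened material. In every dimension, uniformly small imperfections of the elastic moduli can force a vanishing viscosity limit to stay below this threshold. In dimension two the limit stress is then that of the globally stable evolution. Conversely, for mild softening, a classical solution which stays below the threshold and satisfies the conditions of Rice and Hill is nonlinearly stable, and is the limit of the viscous approximations with or without imperfections. In particular, in dimension three the globally stable evolution can be unique, coincide with the vanishing viscosity evolution, and have a strictly decreasing stress.
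\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} plasticity with softening, strain localization, vanishing viscosity, global stability, weak-strong uniqueness, laminates, concentration effects

\noindent{\bf 2020 Mathematics Subject Classification:} 74C05 (74G60, 74Q05, 49J45, 35Q74)
}

\tableofcontents

\section{Introduction}

A plastic material softens when its elastic domain shrinks during plastic flow. The energy is then nonconvex, and the two usual constructions of a quasistatic evolution, incremental minimization and vanishing viscosity, need not agree. Dal Maso, DeSimone, Mora, and Morini studied the first in \cite{GS} and the second in \cite{VV}. Both lead to Young measures. In dimension two the stress of a globally stable evolution is that of a perfectly plastic material which has already lost all the strength it can lose, whereas the spatially homogeneous viscous solution displays the expected decreasing branch. This is the reason given in \cite{VV} for rejecting global minimality. The comparison leaves two questions open: whether the decreasing branch survives small perturbations, and what happens in dimension three. We address both.

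The body occupies a set $\Om\subset\R^n$, and its displacement $u$ equals a given function $w(t)$ on $\partial\Om$. The elastic strain $e$, the trace free plastic strain $p$, and the internal variable $z$ satisfy
\begin{equation}\label{system}
\begin{gathered}
Eu=e+p\,,\qquad \sigma=\C e\,,\qquad \zeta=-V'(z)\,,\qquad \div\sigma=0\,,\\
(\sigma_D,\zeta)\in K\,,\qquad (\dot p,\dot z)\in N_K(\sigma_D,\zeta)\,,
\end{gathered}
\end{equation}
where $K$ is convex, $N_K$ is its normal cone, and $V$ is concave. As $z\to\infty$ the elastic domain decreases to a residual domain $K_\infty$, with support function $H_\infty$. Our results are expressed in terms of the larger set
\begin{equation}\label{Ksh}
K_{sh}:=\{\sigma\in\MD:\ \sigma{\,:\,}\xi\le H_\infty(\xi)\ \text{ for every }\xi\in\Lambda\}\,,
\end{equation}
where $\Lambda:=\{a\odot b:\ a\cdot b=0\}$ is the cone of simple shears. Thus $\sigma\in K_{sh}$ means that no resolved shear stress exceeds the residual shear strength. If $n=2$, then $K_{sh}=K_\infty$. If $n=3$ and $K_\infty$ is a von Mises ball, then $K_{sh}$ is the circumscribed Tresca domain.

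The first result, Theorem~\ref{thm:imp}, holds for every loading and every $n\ge2$. There are smooth elasticity tensors $\C_j$, converging \emph{uniformly} to $\C$, and viscosities $\e_j\to0$, for which the limit of the viscous stresses has its deviator in $K_{sh}$. Hence no solution that leaves $K_{sh}$ is stable, even if it is purely elastic. For $n=2$ the stresses converge strongly to the stress of the globally stable evolution of \cite{GS}. That stress is therefore produced by a local flow rule in an almost perfect body.

The second and main result, Theorem~\ref{thm:main}, is a converse. Consider a classical solution of \eqref{system} whose stress stays inside $K_{sh}$ and which satisfies the two classical stability conditions for the rate problem: ellipticity (Rice) and positivity of the second order work of the comparison solid (Hill). Suppose that the product $\sup|V''|\cdot\sup|V'|$ is small compared with the margins in the first two conditions. This allows a large loss of strength if it is slow, and slopes up to the Rice threshold if the total loss is small. We prove that the distance from this solution of any nearby kinematically admissible history is controlled by an energy residual. The competitor may oscillate, unload, or form bands of arbitrary amplitude. Weak-strong uniqueness follows, together with the estimate
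$$
\sup_t\|\sigma_\e(t)-\sigma(t)\|_2^2\le C\big(\e+\|\C'-\C\|_\infty+\|(p_\e,z_\e)(0)-(p,z)(0)\|_2^2\big)
$$
for the solution with viscosity $\e$ and elasticity tensor $\C'$.

In dimension two a softening stress never lies inside $K_{sh}$. In dimension three it can. In Section~\ref{sec:ex} we take the same $K$ and $V$ as in the example of \cite{GS}, under uniaxial loading and with stiff elastic moduli. The globally stable evolution is then unique, equals the vanishing viscosity evolution, and has a strictly decreasing branch. So the conclusion that global minimality misses softening does not extend to dimension three. For loadings closer to pure shear the same branch is unstable, although the conditions of Rice and Hill hold at all times.

The classical theory of localization \cite{Hill58,Hill62,RR,Rice} concerns the rate problem at a fixed state; see also \cite{BH}, the energy criterion of path stability in \cite{Pet}, the time-discrete analysis in \cite{Ben}, and the lattice models in \cite{Gud}. Imperfections in the form of a weaker layer go back to \cite{MK,Rice}, and the role of the residual strength in the growth of slip surfaces is studied in \cite{PR}. We are not aware of an earlier nonlinear stability theorem on the softening branch of \eqref{system} which admits localizing competitors.

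The proof of Theorem~\ref{thm:imp} uses iterated laminates. The idea comes from Ornstein's non-inequality \cite{Orn}, in the form given in \cite{CFM}, and from the nested layers of \cite{McM}. The proof of Theorem~\ref{thm:main} combines a relative energy identity with a G\aa rding inequality, as is done in \cite{KS} for elastodynamics, and with a decomposition of variations as in \cite{GM}. In those papers quasiconvexity is assumed, whereas here the corresponding property has to be proved. The tool is an inequality for concentrating strains (Theorem~\ref{thm:conc}). It is a counterpart for symmetric gradients of Bouchitt\'e's vanishing mass conjecture, proved for first order operators by Gennaioli and Rindler \cite{GR} by means of the heat flow. We use their class of test integrands, but we need a second order constraint and an explicit remainder. Our proof applies an argument of De Philippis and Rindler \cite{DPR} on Whitney balls.

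The results have the following limits. The boundary condition is of Dirichlet type. The smallness constant in Theorem~\ref{thm:main} is not explicit, and the classical solution is assumed to exist (examples are given in Section~\ref{sec:ex}). In Theorem~\ref{thm:imp} the length scales of $\C_j$ depend on $\e_j$, and the viscous law must satisfy condition \eqref{F2} below.

\section{Notation and preliminary results}\label{sec:not}

\subsection{Mathematical preliminaries}
The set $\Om\subset\R^n$, $n\ge2$, is bounded, open, connected, and of class $C^2$. We write $\Mnn$ for the symmetric matrices, $\MD$ for the trace free ones, $\xi_D$ for the deviator of $\xi$, and $\Xi:=\MD{\times}\R$. The symbols $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle$ denote the norm of $L^r$ and the integral of the scalar product. Integrals without a domain are over $\Om$.

The space $LD_0$ consists of the functions $v\in L^1(\Om;\R^n)$ with $Ev\in L^1$ and zero trace, extended by zero outside $\Om$. It is the closure of $C_c^\infty$ in the norm $\|Ev\|_1$. Bounded sets of $BD$ on a ball are bounded in $L^{n/(n-1)}$ and precompact in $L^1$. We refer to \cite{Tem} for these facts. Since $\Delta v=2\,\div Ev-\nabla\tr Ev$, every $v\in LD_0$ is the convolution of $Ev$ with a kernel homogeneous of degree $1-n$.

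For $\beta>0$ and a scalar or vector $y$ we set
$$
\psi_\beta(y):=\min\{|y|^2,\beta|y|\}\,,\qquad m_\beta(y):=\min\{|y|^2,\beta^2\}\,,\qquad\psi:=\psi_1\,.
$$
We have $\psi_\beta(y+y')\le4\psi_\beta(y)+4\psi_\beta(y')$, and $\psi$ is comparable with the convex function $\sqrt{1+|y|^2}-1$. Standard facts on maximal functions, Whitney coverings, and singular integrals are taken from \cite{Ste}.

\subsection{Mechanical preliminaries}
The model is that of \cite{GS}, with slightly more smoothness and without strict convexity.

\medskip\noindent{\bf The elastic domain.}
The set $K\subset\Xi$ is compact and convex, has $C^2$ boundary, and contains $0$ in its interior. If $(\sigma,\zeta)\in K$, then $(\sigma,-\zeta)\in K$ and $(0,\zeta)\in K$. Let $R_K:=\max_{\Sigma\in K}|\Sigma|$ and let $[-a_K,a_K]$ be the projection of $K$ on $\R$. Let $H$ be the support function of $K$ and $H_b$ that of the section $K(b):=\{\sigma:(\sigma,b)\in K\}$. By symmetry
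\begin{equation}\label{Hb}
H(\xi,\theta)\ge H_b(\xi)+b|\theta|\qquad\text{for }0\le b\le a_K\,.
\end{equation}

Fix $r_K\in(0,1]$ such that $K$ has an inner tangent ball of radius $2r_K$ at each boundary point. For $\Sigma\in K$ let $d(\Sigma):=\dist(\Sigma,\partial K)$. If $d(\Sigma)\le r_K$, let $\nu(\Sigma)=(N(\Sigma),\nu_0(\Sigma))\in\Xi$ be the outer unit normal at the nearest boundary point. We extend $\nu$ to a Lipschitz map on $K$ with $|\nu|\le1$. The function $\ell(\Sigma,y):=H(y)-\Sigma\cdot y$ satisfies, with $C_K:=4/r_K$,
\begin{equation}\label{ell}
\ell(\Sigma,y)\ge d(\Sigma)|y|\,,\qquad \big|y-|y|\nu(\Sigma)\big|^2\le C_K|y|\,\ell(\Sigma,y)\,.
\end{equation}
The first inequality is clear, and it implies the second when $d\ge r_K$. When $d\le r_K$, the inner ball gives $\ell\ge 2r_K|y|-(2r_K-d)\nu\cdot y\ge r_K(|y|-\nu\cdot y)$, which suffices.

\medskip\noindent{\bf The softening potential.}
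The function $V$ is of class $C^2$, $V''$ is locally Lipschitz, and
$$
-M_V\le V''\le0\,,\qquad V'(-\infty)=-V'(+\infty)=b_V\,,\qquad 0<b_V<a_K\,.
$$
The residual domain is $K_\infty:=K(b_V)$. Its support function $H_\infty:=H_{b_V}$ is the function $H_{\rm eff}(\cdot,0)$ of \cite{GS}. We write $\pi:=(p,z)$, $\Sigma:=(\sigma_D,-V'(z))$, $\V(z):=\int V(z)\,dx$, and $\HH(\pi):=\int H(\pi)\,dx$.

\medskip\noindent{\bf The elasticity tensor.}
We have $\C\xi=\C_D\xi_D+\kappa(\tr\xi)I$, with $\C_D$ symmetric positive definite on $\MD$ and $\kappa>0$. We set $\Sb:=\C^{-1}$, $Q(\xi):=\frac12\C\xi{\,:\,}\xi$, and $\QQ(e):=\int Q(e)\,dx$. The {\it critical softening modulus\/} in the direction $N\in\MD$ is
$$
h_c(N):=\min_{a,b\in\R^n}2Q(N-a\odot b)\,.
$$
It is locally Lipschitz and vanishes exactly on $\Lambda$.

\begin{lemma}\label{lem:mult}
Let $|N|\le1$ and $h_c(N)\ge\eta>0$. There is a Fourier multiplier $\T_N$, with smooth symbol homogeneous of degree zero, such that
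\begin{equation}\label{mult}
h_c(N)\|\T_Nf\|_2^2\le2\int_{\R^n}Q(f)\,dx\,,\qquad \int_{\R^n}m_\beta(\T_Nf)\,dx\le C\int_{\R^n}\psi_\beta(f)\,dx\,,
\end{equation}
with $C=C(n,\C,\eta)$. If $v$ has compact support and $Ev=\lambda N+f$ with $\lambda,f\in L^1$, then $\lambda=\T_Nf$, both as distributions and almost everywhere.
\end{lemma}

\begin{proof}
For a frequency $k\neq0$ let $N_k$ be the component of $N$ orthogonal to $\{a\odot k:a\in\R^n\}$ for the scalar product defined by $\C$. Then $2Q(N_k)\ge h_c(N)$. Define $\widehat{\T_Nf}(k):=-\C N_k{\,:\,}\hat f(k)/(2Q(N_k))$. The Fourier transform gives the first estimate and the identity of distributions. By mollification and the weak $(1,1)$ bound the identity also holds a.e. For the second estimate apply the $L^2$ bound to $f1_{\{|f|\le\beta\}}$ and the weak $(1,1)$ bound to $f1_{\{|f|>\beta\}}$.
\end{proof}

\noindent{\bf Admissible displacements.}
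We fix $T>0$ and $w\in AC([0,T];H^1(\Om;\R^n))$. The set $A(w(t))$ consists of the triples $(u,e,p)$ with $u-w(t)\in LD_0$, $e\in L^2(\Om;\Mnn)$, $p\in L^1(\Om;\MD)$, and $Eu=e+p$.

\medskip\noindent{\bf Viscous evolutions.}
A {\it viscous law\/} is a Lipschitz map $F=(F_p,F_z)$ from $\MD{\times}[-b_V,b_V]$ to $\Xi$ such that, for some $c_F>0$,
\begin{equation}\label{F1}
\Sigma\cdot F(\Sigma)\ge H(F(\Sigma))+c_F\,\psi(\dist(\Sigma,K))\,.
\end{equation}
An example is the law $F(\Sigma)=\Sigma-P_K\Sigma$ of \cite{VV}, where $P_K$ is the projection onto $K$. In Section~\ref{sec:imp}, and only there, we also require that plastic flow always produces softening: for some $\zeta_0\in(0,b_V)$ and $c_0>0$
\begin{equation}\label{F2}
F_z(\sigma,\zeta)\ge c_0|F_p(\sigma,\zeta)|\qquad\text{for }\zeta\ge\zeta_0\,.
\end{equation}
This holds whenever $z$ is the accumulated plastic strain. The projection law violates it at very large overstress. However, every strictly convex $K$ admits a law of Perzyna type satisfying \eqref{F1} and \eqref{F2} for all $\zeta_0$, namely
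\begin{equation}\label{perz}
F(\sigma,\zeta):=\min\{(\varrho-1)^+,1\}\,\nu(\sigma/\varrho,\zeta)\,,
\end{equation}
where $\varrho=\varrho(\sigma,\zeta)$ is the gauge of $K(\zeta)$ at $\sigma$. Indeed $N{\,:\,}\sigma/\varrho$ is bounded below, because $(0,\zeta)$ stays away from $\partial K$, and $\nu_0>0$ for $\zeta>0$ by symmetry and strict convexity.

Let $\e>0$, let $\pi_0=(p_0,z_0)\in L^2(\Om;\Xi)$, and let $\C'(x)$ be a measurable field of symmetric operators on $\Mnn$, with $\|\C'-\C\|_\infty$ less than half the least eigenvalue of $\C$. The {\it viscous evolution\/} is the solution of
\begin{gather*}
u-w\in H^1_0\,,\qquad Eu=e+p\,,\qquad\sigma=\C'e\,,\qquad\div\sigma=0\,,\\
\e\dot\pi=F(\Sigma)\,,\qquad\pi(0)=\pi_0\,.
\end{gather*}
Since $\sigma$ is a bounded linear function of $(w,p)$, this is a Lipschitz differential equation in $L^2(\Om;\Xi)$, and it has a unique solution. Let $\QQ'$ be the elastic energy of $\C'$. By \eqref{F1}
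\begin{equation}\label{visc}
\big[\QQ'(e)+\V(z)\big]_0^t+\int_0^t\HH(\dot\pi)\,ds+\frac{c_F}\e\int_0^t\!\!\int\psi(\dist(\Sigma,K))\,dx\,ds\le\int_0^t\langle\sigma,E\dot w\rangle\,ds\,.
\end{equation}
By \eqref{Hb} we have $H(\dot\pi)+V'(z)\dot z\ge H_\infty(\dot p)\ge0$. Hence
\begin{equation}\label{apriori}
\sup_t\|\sigma(t)\|_2^2+\frac1\e\int_0^T\!\!\int\psi(\dist(\Sigma,K))\,dx\,dt\le C\,,
\end{equation}
where $C$ depends only on $\C$, $c_F$, $w$, and $\|p_0\|_2$.

\section{Small imperfections and the residual shear strength}\label{sec:imp}

In this section we prove the following result.

\begin{theorem}\label{thm:imp}
Let $F$ satisfy \eqref{F1} and \eqref{F2}, and let $\pi_0\in L^\infty(\Om;\Xi)$ with $-V'(z_0)>\zeta_0$ a.e. There exist $\e_j\to0$ and smooth elasticity tensors $\C_j\to\C$ uniformly on $\ol\Om$ such that the stresses $\sigma_j$ of the viscous evolutions converge weakly in $L^2((0,T){\times}\Om)$ to a function $\sigma$ with
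$$
\sigma_D(t,x)\in K_{sh}\qquad\text{for a.e.\ }(t,x)\,.
$$
Suppose in addition that $n=2$ and that the equilibrium stress determined by $\C$, $w(0)$, and $p_0$ has its deviator in $K_\infty$. Then $\sigma_j(t)$ converges strongly in $L^2(\Om)$, uniformly in $t$, to the stress $\sigma^\circ(t)$ of the perfectly plastic evolution with elastic domain $K_\infty$ and the same data.
\end{theorem}

Under the hypotheses of \cite{GS}, $\sigma^\circ$ is the stress of every globally stable evolution with these data, by \cite[Theorem~4.16]{GS} and \cite[Theorem~5.9]{DDM}.

\subsection{Laminates of small contrast}
A {\it laminate\/} is a finite binary tree in which each internal node carries a unit normal $b$ and weights $\vartheta$, $1-\vartheta\in(0,1)$ for its children. The weight $\vartheta_\alpha$ of a leaf $\alpha$ is the product of the weights along its branch. A {\it state\/} assigns a strain $\gamma$ and a stress $\sigma$ in $\Mnn$ to every node. The values at an internal node must be the weighted means of those at its children, and the jumps between the children must satisfy
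$$
[\gamma]=a\odot b\ \text{ for some }a\in\R^n\,,\qquad[\sigma]b=0\,.
$$

Fix an orthonormal basis $b_1,\dots,b_n$ and consider laminates with these normals. Put $g_i:=\gamma_{ii}$, $s_i:=\sigma_{ii}/(n\kappa)$, and
$$
f:=\sum_{i=1}^n(g_i-s_i)=\tr(\gamma-\Sb\sigma)\,.
$$
At a node with normal $b_i$, the numbers $s_i$ and $g_j$, $j\ne i$, do not jump. Any assignment of numbers $g_i$, $s_i$ with this property and with the mean value property will be called a {\it diagonal state}. It is {\it $R$-bounded\/} if $|g_i-s_j|\le R$ for all $i,j$ at all leaves, and hence at all nodes.

\begin{lemma}\label{lem:orn}
For every $R>0$ there are a laminate with normals among $b_1,\dots,b_n$ and numbers $\chi_\alpha\in[-1,1]$, with $\sum\vartheta_\alpha\chi_\alpha=0$, such that no $R$-bounded diagonal state has $f_\alpha-\chi_\alpha$ independent of $\alpha$.
\end{lemma}

\begin{proof}
Call such a state forbidden, and let $D:=(s_n-g_i)_{i<n}$. We argue by induction on $n\ge2$. We first find a laminate $\LL'$, with normals among $b_1,\dots,b_{n-1}$ and values $|\chi_\alpha|\le\frac12$ of mean zero, on which no forbidden state has constant $D$.

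For $n=2$ take one lamination with normal $b_1$, equal weights, and $\chi=\pm\frac12$. If $D$ is constant, then so is $f=g_2-s_1-D$, which is impossible. For $n\ge3$ take the laminate given by the case $n-1$ with constant $2R$, and halve its values. Suppose that $D$ is constant. At each internal node some $g_j$ with $j<n$ does not jump, so $s_n$ is constant. Since $g_n$ is constant too, the components with $i<n$, multiplied by $2$, contradict the inductive hypothesis.

The leaf values $(g_i-s_j)$ of the forbidden states of $\LL'$ form the intersection of an affine space with a cube. By compactness the variance of $D$ over the leaves is at least some $c>0$. Thus, in every forbidden state, $|D|^2$ at some leaf exceeds its value at the root by at least $c$.

Let $\LL_0$ be a single leaf with $\chi=0$. Define $\LL_{k+1}$ by replacing each leaf $\alpha$ of $\LL'$ with a lamination, with normal $b_n$ and equal weights, of a leaf with value $2\chi_\alpha$ and a copy of $\LL_k$. A forbidden state of $\LL_{k+1}$ induces forbidden states of $\LL'$ and of every copy of $\LL_k$. Moreover $D$ does not jump at nodes with normal $b_n$. By induction on $k$, a forbidden state of $\LL_k$ has $|D|^2\ge kc$ at some node. So there is none if $kc>nR^2$.
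\end{proof}

A {\it composite\/} is a laminate with a compliance tensor $\Sb_\alpha$ on each leaf. Let $\delta>0$ be small. By compactness there are $Z>0$ and $\delta'\in(0,1)$ such that
\begin{equation}\label{Zdelta}
z\ge Z\,,\quad\dist((\sigma_D,-V'(z)),K)\le\delta'\quad\Longrightarrow\quad\dist(\sigma_D,K_\infty)\le\delta\,.
\end{equation}
A state of a composite is {\it admissible\/} if on every leaf $p_\alpha:=\gamma_\alpha-\Sb_\alpha\sigma_\alpha$ is trace free and there is $z_\alpha\in\R$ with
\begin{equation}\label{adm}
|p_\alpha|\le(1+z_\alpha^+)/\delta\,,\qquad\dist\big(((\sigma_\alpha)_D,-V'(z_\alpha)),K\big)\le\delta'\,.
\end{equation}
In an admissible state $|\sigma_D|\le R_K+1$ at all nodes.

\begin{lemma}\label{lem:weak}
There is a composite with $|\Sb_\alpha-\Sb|\le\delta$ such that the root stress of every admissible state satisfies $\sigma{\,:\,}\xi\le H_\infty(\xi)+C\delta|\xi|$ for all $\xi\in\Lambda$, where $C$ depends only on $R_K$.
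\end{lemma}

\begin{proof}
We first treat one direction $M:=b_1\odot b_2$, for which $\sigma{\,:\,}M=\sigma_{12}$. Consider the composites with normals among $b_1,\dots,b_n$ and compliances
$$
\Sb_\chi\sigma:=\Sb\sigma+\tfrac{\delta\chi}n\big(\sigma_{12}I+(\tr\sigma)M\big)\,,\qquad|\chi|\le1\,.
$$
These operators are symmetric. In an admissible state $f=\delta\chi\sigma_{12}$ on each leaf, so $f$ is bounded at all nodes, independently of the composite. Let $\tau(X)$ be the supremum of $\sigma_{12}$ at the root over the admissible states of a composite $X$, and let $\tau_*:=\inf_X\tau(X)$. We claim that
\begin{equation}\label{taustar}
\tau_*\le\tau_0:=H_\infty(M)+\delta\,.
\end{equation}

Let $P$ be a node with normal $b_2$, one of whose children is a leaf. Suppose that $\sigma_{12}>\tau_0$ at $P$, and hence at that leaf. By \eqref{Zdelta} and \eqref{adm} the plastic strain of the leaf is bounded by $(1+Z)/\delta$. Therefore the differences $g_i-g_j$ are bounded on the leaf. So are $s_i-s_j$ and $f$, and it follows that all $g_i-s_j$ are bounded there. Now $s_2$ and $g_i$, $i\neq2$, have the same values at $P$ as on the leaf, while $s_i-s_j$ and $f$ are bounded at $P$ too. Hence
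\begin{equation}\label{RP}
|g_i-s_j|\le R\quad\text{at }P\,,
\end{equation}
with $R$ independent of the composite and of the state.

Suppose that $\tau_*>\tau_0$. Let $\LL$ and $\chi_\alpha$ be given by Lemma~\ref{lem:orn} with constant $R/(\delta\tau_*)$. For $k\ge2$ choose $X_k$ with $\tau(X_k)\le\tau_*+1/k$. Replace each leaf $\alpha$ of $\LL$ by a node $P_\alpha$ with normal $b_2$, whose children are a copy of $X_k$, with weight $1/k$, and a leaf with compliance $\Sb_{\chi_\alpha}$. By the definition of $\tau_*$, the new composite has an admissible state with $\sigma_{12}\ge\tau_*-1/k$ at the root. At every $P_\alpha$ we have $\sigma_{12}\le\tau_*+1/k$, since $\sigma_{12}$ does not jump there. The weights $\vartheta_\alpha$ do not depend on $k$, so
$$
\sigma_{12}(P_\alpha)\to\tau_*\,,\qquad f(P_\alpha)\to\delta\tau_*\chi_\alpha\qquad\text{as }k\to\infty\,.
$$
In particular \eqref{RP} holds at all $P_\alpha$ for large $k$. The leaf values $(g_i-s_j)$ of the diagonal states of $\LL$ form a finite dimensional linear space. Passing to the limit along a subsequence, we obtain an $R$-bounded diagonal state of $\LL$ with $f_\alpha=\delta\tau_*\chi_\alpha$. Dividing it by $\delta\tau_*$ contradicts the choice of $\LL$. This proves \eqref{taustar}.

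Now choose a $\delta$-dense finite set of orthonormal pairs $(a^l,b^l)$, $l=1,\dots,m$. For each of them \eqref{taustar} gives a composite $X^l$ whose admissible root stresses satisfy $\sigma{\,:\,}(a^l\odot b^l)\le H_\infty(a^l\odot b^l)+2\delta$. Start from a leaf with compliance $\Sb$. At step $l$ laminate the current composite with $X^l$, using the normal $b^l$ and giving $X^l$ the weight $\delta/m$. The $l$-th inequality holds at the node created at step $l$, because $\sigma b^l$ does not jump there. The deviatoric stress at this node differs from that at the final root by at most $2(R_K+1)\delta$. The conclusion follows.
\end{proof}

\subsection{Viscous evolution of a composite}
Given a composite and $\e>0$, we look for functions $\pi_\alpha(t,x)$ and states $(\gamma,\sigma)(t,x)$ such that
\begin{equation}\label{comp}
\gamma_\alpha=\Sb_\alpha\sigma_\alpha+p_\alpha\,,\qquad\e\dot\pi_\alpha=F(\Sigma_\alpha)\,,\qquad\pi_\alpha(0)=\pi_0\,.
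\end{equation}
The root values must satisfy $\ol\gamma=E\ol u$, $\ol u-w\in H^1_0$, and $\div\ol\sigma=0$. The next lemma rests on the usual correctors for laminates (cf.\ \cite{Bri}).

\begin{lemma}\label{lem:hom}
This problem has a unique solution, and \eqref{apriori} holds for it, with weighted sums over the leaves and with the same constant. There are smooth tensors $\C_k$, with values in the convex hull of the $\Sb_\alpha^{-1}$, whose viscous stresses converge to $\ol\sigma$ weakly in $L^2((0,T){\times}\Om)$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of families $(\gamma_\alpha)$ of fields in $L^2(\Om;\Mnn)$, with scalar product $\sum\vartheta_\alpha\langle\gamma_\alpha,\sigma_\alpha\rangle$. Let $Y$ be the closed subspace of the families with root field in $E(H^1_0)$ and jumps of the form $a(x)\odot b$. The scalar product equals the product of the root fields plus positive multiples of the products of the jumps. Hence $Y^\perp$ consists of the families with divergence free root field and $[\sigma]b=0$ at all internal nodes. By the Lax--Milgram lemma $(\sigma_\alpha)$ is a bounded linear function of $w$ and $(p_\alpha)$. Existence, uniqueness, and the estimate now follow as in Section~\ref{sec:not}.

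Assign $\Om$ to the root. Divide the set of each internal node between its children by periodic layers with the prescribed normal and proportions. This gives a partition $(\Om_\alpha)$, and we put $J\gamma:=\sum1_{\Om_\alpha}\gamma_\alpha$. Then $J\gamma-\ol\gamma$ is a sum over the internal nodes of terms
$$
(\chi(kx\cdot b)-\vartheta)\,g(x)\,,
$$
where $\chi$ is a periodic characteristic function with mean $\vartheta$, and $g$ is the jump at the node multiplied by the characteristic function of its set. As $k\to\infty$ such a term tends to $0$ weakly in $L^2$. If $g=a\odot b$, its distance from $E(H^1_0)$ tends to $0$. If $gb=0$, its divergence tends to $0$ in $H^{-1}$. It is enough to check these facts for $g\in C_c^\infty$, where they follow by direct computation, using a periodic primitive of $\chi-\vartheta$ for the second one.

Choose the periods successively, starting from the root, and use a diagonal argument on countable dense sets of families. We obtain partitions $(\Om^k_\alpha)$ such that $J_k\gamma\wto\ol\gamma$ for all families, $\dist(J_k\gamma,E(H^1_0))\to0$ on $Y$, and $\div J_k\sigma\to0$ in $H^{-1}$ on $Y^\perp$.

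Let $\C_k:=\Sb_\alpha^{-1}$ on $\Om_\alpha^k$. The solution of \eqref{comp} satisfies $J_k\sigma=\C_k(J_k\gamma-J_kp)$. By the energy estimate of linear elasticity, the equilibrium stress determined by $\C_k$, $w(t)$, and $J_kp(t)$ differs from $J_k\sigma(t)$ by a term which tends to $0$ in $L^2$ for every $t$, and is bounded. Since $\e\,\partial_tJ_k\pi=F(J_k\Sigma)$, Gronwall's lemma shows that the viscous evolution for $\C_k$ satisfies $\pi_k(t)-J_k\pi(t)\to0$ and $\sigma_k(t)-J_k\sigma(t)\to0$ in $L^2$. Hence $\sigma_k\wto\ol\sigma$. Finally, the elastic stress depends continuously on the tensor under bounded a.e.\ convergence. So the same Gronwall argument allows us to mollify each $\C_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
For large $j$ take the composite of Lemma~\ref{lem:weak} with $\delta=1/j$, and solve \eqref{comp}. By \eqref{F2} each $z_\alpha$ is nondecreasing and $c_0|p_\alpha-p_0|\le z_\alpha-z_0$. This gives the first condition in \eqref{adm}. By the a priori estimate we can choose $\e_j\le1/j$ so that the second condition holds on all leaves, outside a subset of $(0,T){\times}\Om$ of measure at most $1/j$. Outside this subset the root stress satisfies $\ol\sigma_j{\,:\,}\xi\le H_\infty(\xi)+C|\xi|/j$ on $\Lambda$.

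The sequence $\ol\sigma_j$ is bounded in $L^2$. A subsequence therefore converges weakly to some $\sigma$ with $\sigma_D\in K_{sh}$ a.e. By Lemma~\ref{lem:hom} and the metrizability of the weak topology on bounded sets, we can choose smooth $\C_j$ with $\|\C_j-\C\|_\infty\le C/j$ and $\sigma_j-\ol\sigma_j\wto0$. This proves the first statement.

Let $n=2$, so that $\Lambda=\MD$ and $K_{sh}=K_\infty$. By \cite[Theorems~4.5, 5.2, and 6.1]{DDM} the function $\sigma^\circ=\C e^\circ$ exists, is absolutely continuous in $L^2$, and takes values in $\mathcal K:=\{\tau\in L^2:\div\tau=0,\ \tau_D\in K_\infty\}$. Moreover $\langle\tau-\sigma^\circ,E\dot w-\dot e^\circ\rangle\le0$ for all $\tau\in\mathcal K$ and a.e.\ $t$. Combining \eqref{visc} with
$$
\tfrac d{dt}\langle\sigma^\circ,e_j\rangle=\langle\dot e^\circ,\C e_j\rangle+\langle\sigma^\circ,E\dot w-\dot p_j\rangle
$$
and with $\sigma^\circ{\,:\,}\dot p_j\le H_\infty(\dot p_j)\le H(\dot\pi_j)+V'(z_j)\dot z_j$, we obtain
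$$
\QQ(e_j(t)-e^\circ(t))\le\int_0^t\langle\sigma_j-\sigma^\circ,E\dot w-\dot e^\circ\rangle\,ds+o(1)
$$
uniformly in $t$. By \eqref{apriori} the integrals converge uniformly in $t$. Their limit is nonpositive, because $\sigma(s)\in\mathcal K$ for a.e.\ $s$.
\end{proof}

\section{An inequality for concentrating strains}\label{sec:conc}

The following theorem says that a strain concentrated on a small set behaves, for convex integrands, like a superposition of simple shears.

\begin{theorem}\label{thm:conc}
For every $\omega\in(0,1)$ there is $R=R(n,\omega)$ with the following property. Let $\beta>0$, $v\in LD_0$, and $Ev=\xi+f$ with $\xi\in L^1(\Om;\MD)$. Let $G\colon\Om{\times}\MD\to\R$ be continuous, with $G(x,\cdot)$ convex, positively $1$-homogeneous, $1$-Lipschitz, and nonnegative on $\Lambda$. Assume that $|G(x,\cdot)-G(x',\cdot)|\le\omega|\cdot|$ whenever $|x-x'|^n\le R\|\xi\|_1/\beta$. Then
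$$
\int G(x,\xi)\,dx\ge-C_n\,\omega\|\xi\|_1-R\Big(\beta\,|\{\xi\ne0\}|+\frac1\beta\int\psi_\beta(f)\,dx\Big)\,,
$$
where $C_n$ depends only on $n$.
\end{theorem}

We begin with a statement on the unit ball $B$.

\begin{lemma}\label{lem:loc}
For every $\omega,L>0$ there is $\iota\in(0,1)$ with the following property. Let $\varphi\colon\R^n\to[0,1]$ be $L$-Lipschitz and vanish outside $B$. Let $\xi_k\in L^1(\R^n;\MD)$ be countably many functions, vanishing outside balls $B_k$ with centres $x_k$, and let $m_k:=\|\xi_k\|_1$. Let $\Theta\in\MD$ with $|\Theta|\le1$ and $\dist(\Theta,\Lambda)\ge\omega$. Suppose that $Ev=f+\sum\xi_k$ in $B$, that $\sum m_k\le L$, and that the three numbers
$$
\sum|B_k|\,,\qquad\int_B|f|\,dx\,,\qquad\sum\varphi(x_k)\Big|\int_{\R^n}\xi_k\,dx-m_k\Theta\Big|
$$
are at most $\iota$. Then $\sum\varphi(x_k)m_k\le\omega$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\iota=1/j$. We omit the index $j$ from the objects indexed by $k$. After subtracting rigid motions and passing to a subsequence, $\varphi_j\to\varphi$ uniformly, $\Theta_j\to\Theta\notin\Lambda$, and $v_j\to v$ in $L^1(B)$, with $v\in L^{n/(n-1)}(B)$. Fix a nonnegative $\chi\in C_c^\infty(\{\varphi>0\})$ and set
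$$
\lambda_j:=\sum\chi(x_k)m_k\frac{1_{B_k}}{|B_k|}\,,\qquad g_j:=\sum\chi(x_k)\Big(\xi_k-\frac{1_{B_k}}{|B_k|}\int_{\R^n}\xi_k\,dx\Big)\,.
$$
The radii tend to $0$ uniformly, and $\chi\le C\varphi_j$ for large $j$. Hence $E(\chi v_j)=\lambda_j\Theta+g_j+r_j+v\odot\nabla\chi$ with $r_j\to0$ in $L^1$. By Lemma~\ref{lem:mult}
\begin{equation}\label{dpr}
\lambda_j=\T_\Theta g_j+\T_\Theta r_j+\T_\Theta(v\odot\nabla\chi)\,.
\end{equation}

The terms of $g_j$ have mean zero. By the smoothness of the kernel, for every $A\ge2$ the $L^1$ norm of $\T_\Theta g_j$ outside the dilated balls $AB_k$ is at most $C/A$. These balls have total measure at most $A^n/j$. Thus $\T_\Theta g_j\to0$ in measure. The same is true of $\T_\Theta r_j$ and of $\lambda_j$. Therefore $\T_\Theta(v\odot\nabla\chi)$, which belongs to $L^{n/(n-1)}$, vanishes.

The adjoint of $\T_\Theta$ maps test functions to bounded Lipschitz functions. So $\T_\Theta g_j$ and $\T_\Theta r_j$ tend to $0$ also as distributions. By \eqref{dpr} we conclude that $\sum\chi(x_k)m_k=\int_{\R^n}\lambda_j\,dx\to0$. Since $\varphi$ is a uniform limit of such functions $\chi$, we get $\sum\varphi_j(x_k)m_k\to0$, a contradiction.
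\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
By homogeneity we take $\beta=1$. Let $m:=\|\xi\|_1$. We may assume that $|\{\xi\ne0\}|+\int\psi(f)\,dx\le m/R$, since otherwise the inequality is trivial. Here $C$ depends only on $n$. We shall choose a large number $A$, a large integer $J$, and finally $R$.

For $0\le j\le J$ let $O_j$ be the open set where the uncentred maximal function of $|\xi|$ exceeds $A^j$, so that $A^j|O_j|\le Cm$. Set $\xi^\circ:=\xi1_{O_J}$ and $f^\circ:=Ev-\xi^\circ$. Since $|\xi|\le A^J$ a.e.\ outside $O_J$,
\begin{equation}\label{circ}
\|\xi-\xi^\circ\|_1+\int\psi(f^\circ)\,dx\le CA^Jm/R\,.
\end{equation}
Cover $O_j$ by Whitney balls $B_i=B(x_i,r_i)$, $i\in I_j$. The balls $4B_i$ lie in $O_j$ and have bounded overlap, and $CB_i$ meets the complement of $O_j$. Let $\varphi_i$ be a subordinate partition of unity with $|\nabla\varphi_i|\le C/r_i$. Then
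\begin{equation}\label{whit}
\int_{4B_i}|\xi|\,dx\le CA^jr_i^n\,,\qquad\sum_{i\in I_j}A^jr_i^n\le Cm\,.
\end{equation}
On a ball of radius at least $r_i$ which meets $2B_i$, the mean of $|\xi|$ is at most $CA^j$. For large $A$ the weak type estimate therefore gives $|O_{j+1}\cap2B_i|\le C|B_i|/A$. It follows that the balls $B_k$, $k\in I_{j+1}$, which meet $B_i$ have radii at most $CA^{-1/n}r_i$, lie in $2B_i$, and have total measure at most $C|B_i|/A$.

Define $m_i:=\int\varphi_i|\xi^\circ|\,dx$ and $\Theta_i:=m_i^{-1}\int\varphi_i\xi^\circ\,dx$, with $\Theta_i:=0$ if $m_i=0$. By the bound on the radii, for $i\in I_j$ and $j<J$ we have
\begin{equation}\label{mart}
\Big|\sum_{k\in I_{j+1}}\varphi_i(x_k)m_k\,(1,\Theta_k)-m_i\,(1,\Theta_i)\Big|\le CA^{-1/n}A^jr_i^n\,.
\end{equation}
The numbers $S_j:=\sum_{i\in I_j}m_i|\Theta_i|^2$ lie in $[0,m]$. So we can fix $j<J$ with $S_{j+1}-S_j\le m/J$. Expanding the square and using \eqref{mart} and $\sum_i\varphi_i(x_k)=1$, we find
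$$
\sum_{i\in I_j}\sum_{k\in I_{j+1}}\varphi_i(x_k)m_k|\Theta_k-\Theta_i|^2\le S_{j+1}-S_j+CA^{-1/n}m\,.
$$
By the Cauchy--Schwarz inequality the numbers $D_i:=\sum_k\varphi_i(x_k)m_k|\Theta_k-\Theta_i|$ satisfy $\sum_iD_i\le(1/J+CA^{-1/n})^{1/2}m$.

Let $\iota$ be given by Lemma~\ref{lem:loc} for $\omega$ and a sufficiently large $L=L(n)$. Call $i\in I_j$ bad if $D_i$ or $\int_{B_i}|f^\circ|\,dx$ exceeds $\iota A^jr_i^n$. In the second case $\int_{B_i}\psi(f^\circ)\,dx\ge\iota^2A^jr_i^n/C$, because $|y|\le s+\psi(y)/s$ for $0<s\le1$. By \eqref{circ} and \eqref{whit},
$$
\sum_{i\ \rm bad}m_i\le C\big(\iota^{-1}(1/J+A^{-1/n})^{1/2}+\iota^{-2}A^J/R\big)m\le\omega m
$$
for suitable $A$, $J$, and $R$.

Suppose that $i$ is not bad and $\dist(\Theta_i,\Lambda)\ge\omega$. Rescale $B_i$ to $B$ and divide the strains by $A^j$. If $A$ is large, Lemma~\ref{lem:loc} applies to $\varphi_i$ and to those functions $\varphi_k\xi^\circ$ for which $B_k$ meets $B_i$. Together with \eqref{mart} it gives $m_i\le2\omega A^jr_i^n$. Summing over all cases, we obtain $\sum_im_i\dist(\Theta_i,\Lambda)\le C\omega m$.

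Since $r_i^n\le Cm$, for large $R$ we may freeze $G$ at a point $x_i'\in B_i\cap\Om$ whenever $m_i>0$. Jensen's inequality then gives
$$
\int G(x,\xi^\circ)\,dx\ge\sum_im_iG(x_i',\Theta_i)-\omega m\ge-C\omega m\,.
$$
The conclusion follows from \eqref{circ}.
\end{proof}

\section{Stability of the softening branch}\label{sec:stab}

\subsection{Definitions and main result}

\begin{definition}\label{def:cl}
A {\it classical solution\/} is a solution $(u^*,e^*,\pi^*)$ of \eqref{system}, with $u^*(t)-w(t)\in H^1_0$, such that $e^*$ and $\pi^*$ are Lipschitz functions of $t\in[0,T]$ with values in $C(\ol\Om)$. The flow rule is required a.e., and reads $\dot\pi^*=|\dot\pi^*|\nu(\Sigma^*)$, with $\dot\pi^*=0$ where $d(\Sigma^*)>0$.
\end{definition}

From now on $d$, $\nu$, $N$, and $\nu_0$ are evaluated at $\Sigma^*(t,x)$. The largest softening modulus ahead of the current state is
$$
h:=\nu_0^2\,\sup_{r\ge0}\big(-V''(z^*+r\nu_0)\big)\,.
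$$
It equals the current modulus $-\nu_0^2V''(z^*)$ when $|V''|$ does not increase in the direction of the flow. Given $\eta>0$, we consider three conditions:
\begin{itemize}
\item[(st1)] {\it residual shear strength:\/} $\sigma^*{\,:\,}\xi\le H_\infty(\xi)-\eta|\xi|$ on $[0,T]{\times}\ol\Om$ for every $\xi\in\Lambda$;
\item[(st2)] {\it Rice's condition:\/} $h\le h_c(N)-\eta$ wherever $d\le\eta$;
\item[(st3)] {\it Hill's condition:\/} for every $t$ and every nonzero pair $(v,\lambda)\in H^1_0{\times}L^2$, with $\lambda=0$ where $d>0$,
$$
\mathcal I_t(v,\lambda):=\QQ(Ev-\lambda N)+\tfrac12\int V''(z^*)\nu_0^2\lambda^2\,dx>0\,.
$$
\end{itemize}

\begin{definition}\label{def:hist}
A {\it history\/} on $[0,t_1]\subset[0,T]$ is a map $t\mapsto(u(t),e(t),\pi(t))$ such that $(u(t),e(t),p(t))\in A(w(t))$ for every $t$, $e$ is bounded and measurable in $L^2$, and
$$
\pi(t)=\pi(0)+\int_{(0,t]}\dot\pi\,d\mathfrak m\,.
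$$
Here $\pi(0)\in L^1(\Om;\Xi)$, $\mathfrak m$ is a finite positive measure, and $\dot\pi$ is integrable for $d\mathfrak m\,dx$. With $\sigma:=\C e$, its {\it distance\/} from the classical solution and its {\it residual\/} are
\begin{align*}
\Delta(t)&:=\|e(t)-e^*(t)\|_2^2+\int\psi(\pi(t)-\pi^*(t))\,dx\,,\\
\RR(t)&:=\big[\QQ(e)+\V(z)\big]_0^t+\int_{(0,t]}\HH(\dot\pi)\,d\mathfrak m
-\int_0^t\big(\langle\sigma,\dot e^*\rangle+\langle V'(z),\dot z^*\rangle+\HH(\dot\pi^*)\big)\,ds\,.
\end{align*}
\end{definition}

A history may jump in time and need not satisfy any equation. If $\div\sigma=0$, then
\begin{equation}\label{power}
\langle\sigma,E\dot w\rangle=\langle\sigma,\dot e^*\rangle+\langle V'(z),\dot z^*\rangle+\langle\Sigma,\dot\pi^*\rangle\,.
\end{equation}
We call a history a {\it weak solution\/} if $\div\sigma=0$, $\Sigma\in K$ a.e., and the first two terms of $\RR(t)$ add up to at most $\int_0^t\langle\sigma,E\dot w\rangle\,ds$ for every $t$ (the energy inequality). By \eqref{power} every weak solution has $\RR\le0$.

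\begin{theorem}\label{thm:main}
For every $\eta\in(0,r_K]$ there is $\delta=\delta(n,K,\C,\eta)>0$ with the following property. Assume that
\begin{equation}\label{mild}
b_V\le a_K-\eta\,,\qquad M_V\le1/\eta\,,\qquad M_V\,b_V\le\delta\,,
\end{equation}
and consider a classical solution satisfying {\rm(st1)} and {\rm(st2)}.

{\rm(a)} If {\rm(st3)} holds, there are $\rho,C>0$ such that every history with $\Delta\le\rho$ on $[0,t_1]$ satisfies
\begin{equation}\label{stab}
\sup_{[0,t_1]}\Delta\le C\Big(\Delta(0)+\sup_{[0,t_1]}\RR\Big)\,.
\end{equation}

{\rm(b)} If $|\Sigma^*(t,x)-\Sigma^*(t,x')|\le\delta$ for all $t$, $x$, $x'$, there is $C>0$ such that \eqref{stab} holds for every history.
\end{theorem}

\subsection{Coercivity of the relative energy}
Fix $t$ and set
$$
W(\theta):=V(z^*+\theta)-V(z^*)-V'(z^*)\theta\,,\qquad\ol W(\theta):=b_V|\theta|-\zeta^*\theta\,,
$$
omitting the dependence on $(t,x)$. Then $0\le-W(\theta)\le\ol W(\theta)\le2b_V|\theta|$.

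The next definition describes how a history can depart from the classical solution during a time of order $a$. The function $\lambda$ will be the excess of accumulated plastic flow, $q$ the flow in directions other than $\nu$, and $l$ the excess of dissipation.

\begin{definition}\label{def:var}
Let $0<a<1$. An {\it $a$-variation\/} at time $t$ consists of $v\in LD_0$, $e\in L^2(\Om;\Mnn)$, and integrable functions $\lambda$, $q$, $l$, $g$ with values in $\R$, $\Xi$, $[0,\infty)$, $\MD$. Setting $y=(\xi,\theta):=\lambda\nu+q$, we require that $Ev=e+\xi+g$ and that a.e.
\begin{gather}
\lambda\ge-a\,,\qquad|q|\le2(\lambda+a)\,,\qquad|q|^2\le C_K(\lambda+a)\,l\,,\label{v1}\\
(d-a)|\lambda|\le l\,,\qquad\ell(\Sigma^*,y)\le l+a(1+|\lambda|)\,.\label{v2}
\end{gather}
We put $L:=\int l\,dx$ and
$$
\FF:=\QQ(e)+\int W(\theta)\,dx+L\,,\qquad\NN:=\QQ(e)+\int\psi(\lambda)\,dx+L\,.
$$
\end{definition}

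If $a\le\beta$ and $0<\omega\le1$, then \eqref{v1} implies
\begin{equation}\label{qest}
|q|^2\le2C_K\beta\,l\ \text{ where }|\lambda|\le\beta\,,\qquad\psi_\beta(q)\le\omega\psi_\beta(\lambda)+2C_K\beta\,l/\omega\,.
\end{equation}
In particular $\psi(y)\le C(\psi(\lambda)+l)$.

\begin{proposition}\label{prop:gar}
There is $\delta=\delta(n,K,\C,\eta)>0$ such that \eqref{mild}, {\rm(st1)}, and {\rm(st2)} imply the following. There are $a_*,\rho_*,c_*,C_*>0$ such that, for every $t$ and every $a$-variation with $a\le a_*$ and $\NN\le\rho_*$,
\begin{equation}\label{gar}
\FF\ge c_*\NN-C_*\int\big(\psi(g)+\psi(v)\big)\,dx\,.
\end{equation}
In case {\rm(b)} of Theorem~\ref{thm:main}, the restriction on $\NN$ and the term $\psi(v)$ can be omitted.
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ depend only on $n$, $K$, $\C$, $\eta$, and $C_\omega$ depends also on a parameter $\omega\in(0,1)$. They depend neither on $V$ nor on the level $\beta>0$. We write $\Rem$ for any multiple of the integral in \eqref{gar}, with a coefficient that may depend also on $\beta$, $\omega$, $V$, and the solution. For given $\beta$ and $\omega$, each estimate holds when $a$ and $\NN$ are small enough, uniformly in $t$. Only finitely many values of $\beta$ and $\omega$ will be used. We abbreviate $\QQ:=\QQ(e)$ and set
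$$
U:=\{d\le\eta\}\,,\qquad A_\beta:=\{|\lambda|>\beta\}\,,\qquad P_\beta:=\int\psi_\beta(\lambda)\,dx\,.
$$
By \eqref{v2} we have $|\lambda|\le2l/\eta$ outside $U$. By \eqref{v1} we have $\lambda>\beta$ and $|y|\le5\lambda$ on $A_\beta$.

\smallskip\noindent{\it Step 1: a truncated $L^2$ estimate.\/} We claim that
\begin{equation}\label{step1}
\int_Uh_c(N)\,m_\beta(\lambda)\,dx\le(2+\omega)\QQ+\omega P_\beta+C_\omega\beta L+\Rem\,.
\end{equation}
Let $\omega',\omega''\in(0,1)$. Choose smooth functions $\varphi_i$ with $\sum\varphi_i^2=1$ on $\ol\Om$, whose supports have overlap bounded in terms of $n$, such that $N$ oscillates by at most $\omega''$ on each support, for all $t$. For each support which meets $U$, let $N_i$ be the value of $N$ at a point of the intersection. Then $h_c(N_i)\ge\eta$, and $h_c(N)\le(1+C\omega'')h_c(N_i)$ on the support. If $q_p$ denotes the matrix component of $q$, we have
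$$
E(\varphi_iv)=\varphi_i\lambda N_i+\varphi_ie+f_i\,,\qquad f_i:=\varphi_i\big(q_p+g+\lambda(N-N_i)\big)+v\odot\nabla\varphi_i\,.
$$
Note that $\varphi_i^2m_\beta(\lambda)\le m_\beta(\varphi_i\lambda)$ and $m_\beta(r+s)\le(1+\omega')r^2+2m_\beta(s)/\omega'$. Hence Lemma~\ref{lem:mult} gives
$$
h_c(N_i)\int\varphi_i^2m_\beta(\lambda)\,dx\le2(1+\omega')\QQ(\varphi_ie)+\frac C{\omega'}\int\psi_\beta(f_i)\,dx\,.
$$
By \eqref{qest}, $\sum_i\int\psi_\beta(f_i)\,dx\le C\omega''P_\beta+C\beta L/\omega''+\Rem$. Summing over $i$ and choosing first $\omega'$ and then $\omega''$, we obtain \eqref{step1}.

\smallskip\noindent{\it Step 2: large values.\/} Let $\varkappa:=\eta^2/(2R_K)\le\eta/2$ and $G(x,\xi):=H_{b_V+\varkappa}(\xi)-\sigma^*(t,x){\,:\,}\xi$. Since $(0,a_K)\in K$ and $a_K-b_V\ge\eta$, convexity gives $K(b_V+\varkappa)\supset(1-\varkappa/\eta)K_\infty$. By (st1) it follows that $G\ge\varkappa|\cdot|$ on $\Lambda$. By \eqref{Hb} and \eqref{v2},
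\begin{equation}\label{point}
G(x,\xi)+\ol W(\theta)+\varkappa|\theta|\le\ell(\Sigma^*,y)\le l+\omega\lambda\qquad\text{on }A_\beta\,.
\end{equation}
Let $\tilde G$ be either $G$ or $G-\varkappa N{\,:\,}\xi$. Both are convex in $\xi$ and nonnegative on $\Lambda$. Apply Theorem~\ref{thm:conc} to $\tilde G/C$ and to $\xi1_{A_\beta}$. Its continuity hypothesis holds when $\NN$ is small, since $\|\xi1_{A_\beta}\|_1$ is then small. We get
\begin{equation}\label{step2}
\begin{gathered}
\int_{A_\beta}\tilde G(x,\xi)\,dx\ge-\omega\int_{A_\beta}\lambda\,dx-C_\omega X_\beta-\Rem\,,\\
X_\beta:=\frac1\beta\Big(\QQ+\int m_\beta(\lambda)\,dx+\int_{\Om\setminus A_\beta}|q|^2\,dx\Big)\,.
\end{gathered}
\end{equation}

\smallskip\noindent{\it Step 3: a rough bound.\/} On $A_\beta$ we have $N{\,:\,}\xi+|\theta|\ge\nu\cdot y\ge\lambda/2-Cl$. Indeed, on $U$ this follows from $|\nu|=1$ and \eqref{v1}, while outside $U$ both $|y|$ and $\lambda$ are at most $Cl$. Insert this in \eqref{point}, and use \eqref{step2} with the second choice of $\tilde G$ and with $\omega=\varkappa/8$. This yields $\int_{A_\beta}\lambda\,dx\le C(L+X_\beta)+\Rem$. By \eqref{qest},
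$$
P_\beta\le C\Big(\QQ+\beta L+\int m_\beta(\lambda)\,dx\Big)+\Rem\,.
$$
Outside $U$ we have $m_\beta(\lambda)\le C\beta l$. On $U$ we use \eqref{step1} with a small $\omega$. We conclude that
\begin{equation}\label{step3}
P_\beta\le C(\QQ+\beta L)+\Rem\,.
\end{equation}

\smallskip\noindent{\it Step 4: the energy released at large amplitudes.\/} Let $b:=(b_V/M_V)^{1/2}$, let $J$ be a positive integer, and let $\beta_0:=2^{-J}b$. For $\beta=2^{-i}b$, $0\le i<J$, we have $A_b\subset A_\beta$. Hence \eqref{point} and \eqref{step2} with $\tilde G=G$ give
$$
\Big(1+\frac\varkappa{2b_V}\Big)\int_{A_b}\ol W(\theta)\,dx\le L+2\omega P_{\beta_0}/\beta_0+C_\omega X_\beta+\Rem\,.
$$
We average over these $J$ levels. Summing geometric series and using \eqref{v1} with $a\le\beta_0$, we find
$$
\sum_\beta\frac{m_\beta(\lambda)}\beta\le4\,\frac{\psi_{\beta_0}(\lambda)}{\beta_0}\,,\qquad\sum_{\beta\ge|\lambda|}\frac{|q|^2}\beta\le4C_K\,l\,.
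$$
By \eqref{step3} the average of the right-hand sides is at most
$$
L+C(\omega+C_\omega/J)L+C_\omega2^J\QQ/b+\Rem\,.
$$
Choose $\omega$ and then $J$ so that $C(\omega+C_\omega/J)\le\varkappa/(4R_K)$. Since $b_V\le R_K$, we obtain
\begin{equation}\label{step4}
-\int_{A_b}W(\theta)\,dx\le(1-c)L+C\,\frac{b_V}b\,\QQ+\Rem\,.
\end{equation}

\smallskip\noindent{\it Step 5: the energy released at small amplitudes.\/} We have
$$
|W(\theta)-W(\lambda\nu_0)|\le M_V(|\lambda||q|+|q|^2)\,.
$$
Since $\lambda\ge-a$, we also have $-W(\lambda\nu_0)\le\frac12(h+o(1))\lambda^2$, uniformly as $a\to0$. By \eqref{qest} it follows that
$$
-W(\theta)\le\tfrac12\big(h+\tfrac12\eta^2M_V\big)\lambda^2+CM_Vb\,l\qquad\text{outside }A_b\,.
$$
Outside $U\cup A_b$ the whole right-hand side is at most $CM_Vb\,l$. On $U$, (st2) and \eqref{mild} give
$$
h+\tfrac12\eta^2M_V\le\min\{1-c,\,2M_V/\eta\}\,h_c(N)\,.
$$
Using \eqref{step1} with $\beta=b$ and a small $\omega$, and then \eqref{step3}, we get
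\begin{equation}\label{step5}
-\int_{\Om\setminus A_b}W(\theta)\,dx\le(1-c)\QQ+CM_Vb\,L+\Rem\,.
\end{equation}

Since $b_V/b=M_Vb\le\sqrt\delta$, adding \eqref{step4} and \eqref{step5} gives $\FF\ge(c-C\sqrt\delta)(\QQ+L)-\Rem$. For small $\delta$, this and \eqref{step3} with $\beta=1$ prove \eqref{gar}.

All values of $\omega$, $\omega'$, and $\omega''$ used above depend only on $n$, $K$, $\C$, $\eta$. So in case (b), if $\delta$ is small, we may take the single function $\varphi=1$ in Step~1, and the continuity hypothesis in Step~2 holds for all pairs of points. These were the only places where $\psi(v)$ and the bound on $\NN$ entered.
\end{proof}

Hill's condition removes the lower order term.

\begin{proposition}\label{prop:hill}
In case {\rm(a)} of Theorem~\ref{thm:main} there are $a_*,\rho_*,c_*,C_*>0$ such that
\begin{equation}\label{coer}
\FF\ge c_*\NN-C_*\int\psi(g)\,dx
\end{equation}
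for every $t$ and every $a$-variation with $a\le a_*$ and $\NN\le\rho_*$.
\end{proposition}

\begin{proof}
Otherwise there are $a_j$-variations at times $t_j\to t$, with $a_j\to0$ and $0<\alpha_j^2:=\NN_j\to0$, such that
\begin{equation}\label{contra}
\FF_j+j\int\psi(g_j)\,dx<\alpha_j^2/j\,.
\end{equation}
Since $|\FF_j|\le C\alpha_j^2$, we have $\int\psi(g_j)\,dx=o(\alpha_j^2)$. If $\int\psi(f_j)\,dx\le C\alpha_j^2$, then $f_j/\alpha_j$ is the sum of a bounded sequence in $L^2$ and a sequence of order $\alpha_j$ in $L^1$. So, along a subsequence, $e_j/\alpha_j\wto e$ in $L^2$ and $\lambda_j/\alpha_j\wto\lambda$ in $L^1$, with $\lambda\in L^2$. Moreover $g_j/\alpha_j\to0$ and, by \eqref{v1}, $q_j/\alpha_j\to0$ in $L^1$. Hence $v_j/\alpha_j\wto v$ in $LD_0$, with $Ev=e+\lambda N$. By Korn's inequality $v\in H^1_0$, and by \eqref{v2} $\lambda=0$ where $d>0$ at time $t$.

Let $\lambda^j$ be the truncation of $\lambda$ at height $\alpha_j^{-1/2}$, and let $N_j$ be the value of $N$ at time $t_j$. Keep $q_j$ and $l_j$, and set
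\begin{gather*}
\hat v_j:=v_j-\alpha_jv\,,\qquad\hat e_j:=e_j-\alpha_je\,,\\
\hat\lambda_j:=\lambda_j-\alpha_j\lambda^j\,,\qquad\hat g_j:=g_j+\alpha_j(\lambda^jN_j-\lambda N)\,.
\end{gather*}
We have changed $\lambda_j$ by at most $\alpha_j^{1/2}$, and only where $d\le C|t_j-t|$ at time $t_j$. Thus we have an $\hat a_j$-variation with $\hat a_j\to0$, $\hat\NN_j\le C\alpha_j^2$, and $\int\psi(\hat g_j)\,dx=o(\alpha_j^2)$.

The sequence $E\hat v_j/\alpha_j$ is the sum of a weakly null sequence in $L^2$ and a sequence of order $\alpha_j$ in $L^1$. The convolution which recovers $\hat v_j$ is compact on $L^2(\Om)$ and bounded from $L^1(\Om)$ to $L^r(\Om)$ for $1<r<n/(n-1)$. Since $\psi(y)\le|y|^r$, we get $\int\psi(\hat v_j)\,dx\le o(\alpha_j^2)+C\alpha_j^{2r}=o(\alpha_j^2)$.

Next, $\QQ(e_j)=\QQ(\hat e_j)+\alpha_j^2\QQ(e)+o(\alpha_j^2)$. The difference $\phi_j:=\theta_j-\hat\theta_j$ satisfies $\phi_j/\alpha_j\to\lambda\nu_0$ in $L^2$, and
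$$
W(\theta_j)=W(\hat\theta_j)+W'(\hat\theta_j)\phi_j+\tfrac12V''(\tilde z_j)\phi_j^2\,,
$$
where $\tilde z_j\to z^*(t)$ in measure. The sequence $W'(\hat\theta_j)/\alpha_j$ is bounded in $L^2$. It converges weakly to $0$, because $W'(\hat\theta_j)=V''(z^*(t_j))\hat\theta_j+O(\psi(\hat\theta_j))$ and $\hat\theta_j/\alpha_j\wto0$ in $L^1$. Therefore, by \eqref{gar},
$$
\FF_j=\hat\FF_j+\alpha_j^2\mathcal I_t(v,\lambda)+o(\alpha_j^2)\ge c\,\hat\NN_j+\alpha_j^2\mathcal I_t(v,\lambda)+o(\alpha_j^2)\,.
$$
By \eqref{contra} and (st3) this forces $(v,\lambda)=0$. Then $\hat\NN_j=\alpha_j^2$, which contradicts \eqref{contra}.
\end{proof}

\subsection{Proof of the main theorem}
From now on the constants may depend on $V$ and on the classical solution, but not on the history. Define
$$
\mathcal E(t):=\QQ(e-e^*)+\int W(z-z^*)\,dx\,,\qquad L(s,t):=\int_{(s,t]}\int\ell(\Sigma^*,\dot\pi)\,dx\,d\mathfrak m\,.
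$$
The fields $\sigma^*(t)$ and $\dot\sigma^*(t)$ are bounded and divergence free, so they are orthogonal to $E(u-u^*)$. Hence
\begin{gather*}
\mathcal E=\QQ(e)+\V(z)-\QQ(e^*)-\V(z^*)+\langle\Sigma^*,\pi-\pi^*\rangle\,,\\
\langle\dot\Sigma^*,\pi-\pi^*\rangle=-\langle\sigma-\sigma^*,\dot e^*\rangle-\langle V''(z^*)(z-z^*),\dot z^*\rangle\,.
\end{gather*}
Integrating by parts in time and using $\Sigma^*\cdot\dot\pi^*=H(\dot\pi^*)$, we obtain
$$
\mathcal E(t)+L(0,t)=\mathcal E(0)+\RR(t)+\int_0^t\big\langle V'(z)-V'(z^*)-V''(z^*)(z-z^*),\dot z^*\big\rangle\,ds\,.
$$
With $r_0:=\Delta(0)+\sup_{[0,t_1]}\RR$, this gives
\begin{equation}\label{rel}
\mathcal E(t)+L(0,t)\le Cr_0+C\int_0^t\Delta\,ds\,.
\end{equation}

Let $\tau>0$ be small and $s\le t\le\min\{s+\tau,t_1\}$. For a.e.\ $x$ define
\begin{gather*}
\Gamma(t):=\int_{(s,t]}|\dot\pi|\,d\mathfrak m\,,\qquad\lambda(t):=\Gamma(t)-\int_s^t|\dot\pi^*|\,dr\,,\\
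q(t):=\int_{(s,t]}(\dot\pi-|\dot\pi|\nu)\,d\mathfrak m\,,\qquad l(t):=\int_{(s,t]}\ell(\Sigma^*,\dot\pi)\,d\mathfrak m\,,
\end{gather*}
and $y(t):=\lambda(t)\nu(t)+q(t)$. The flow rule for $\pi^*$ and an integration by parts give
\begin{equation}\label{split}
\pi(t)-\pi^*(t)=y(t)+g(t)\,,\qquad g(t):=\pi(s)-\pi^*(s)-\int_s^t\lambda\,\dot\nu\,dr\,.
\end{equation}

We claim that $u-u^*$, $e-e^*$, $\lambda$, $q$, $l$, and the matrix component of $g$ form an $a$-variation at time $t$, with $a=C\tau$. We have $0\le\Gamma\le\lambda+a$, so \eqref{v1} follows from \eqref{ell} and the Cauchy--Schwarz inequality. If $d>a$ at time $t$, the classical solution is elastic at $x$ throughout $[s,t]$. Then $\lambda=\Gamma$, and \eqref{ell} gives the first condition in \eqref{v2}. The second one follows from
$$
\ell(\Sigma^*(t),\pi(t)-\pi(s))\le l(t)+C\tau\Gamma(t)\,,\qquad|\pi(t)-\pi(s)-y(t)|\le C\tau(1+\Gamma(t))\,.
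$$

Let $\NN(t)$ and $\FF(t)$ be the associated quantities. In case (b), inequality \eqref{coer} holds by Proposition~\ref{prop:gar}. In case (a) we must check that $\NN(t)\le\rho_*$. We may assume that $r_0\le\rho$, since otherwise \eqref{stab} is trivial. As $\mathcal E\ge-C\Delta$, \eqref{rel} gives $L(0,t)\le C\rho$. Moreover, for small $\tau$,
$$
\Gamma(t)\le C\big(|\pi(t)-\pi(s)|+l(t)\big)\,.
$$
Where $d>r_K$ this follows from \eqref{v2}. Where $d\le r_K$ we have $|\nu(t)|=1$, and it follows from $\Gamma\le|\pi(t)-\pi(s)|+|q|+C\tau\Gamma$ and $|q|^2\le C_K\Gamma l$. Thus $\NN(t)\le C(\rho+\tau^2)$, which is at most $\rho_*$ if $\rho$ and $\tau$ are small.

We compare $\FF(t)$ with $\mathcal E(t)+L(s,t)$ by means of \eqref{split} and of the inequality
$$
|W(\theta+\theta')-W(\theta)|\le C\min\{|\theta|+|\theta'|,1\}|\theta'|\le\omega\psi(\theta)+C_\omega\psi(\theta')\,.
$$
Taking $\omega$ small, we deduce from \eqref{coer} and \eqref{rel} that
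$$
\NN(t)+\Delta(t)\le C\Big(r_0+\int_0^t\Delta\,dr+\int\psi(g(t))\,dx\Big)\,.
$$
By Jensen's inequality $\int\psi(g(t))\,dx\le C\Delta(s)+C\tau\sup_{[s,t]}\NN$. The functions $\NN$ and $\Delta$ are bounded, and the constants do not depend on $\tau$. For a fixed small $\tau$ we can therefore absorb the terms with a factor $\tau$, and obtain
$$
\Delta(t)\le C\Big(r_0+\sup_{[0,s]}\Delta\Big)\qquad\text{for }s\le t\le\min\{s+\tau,t_1\}\,.
$$
Applying this for $s=0,\tau,2\tau,\dots$ proves \eqref{stab}.\qed

\subsection{Some consequences}

\begin{corollary}\label{cor:visc}
In both cases of Theorem~\ref{thm:main}, every weak solution with $\Delta(0)=0$ and $\Delta$ continuous coincides with the classical solution. Moreover, for every viscous law satisfying \eqref{F1}, the viscous evolutions satisfy
$$
\sup_{[0,T]}\Delta\le C\big(\e+\|\C'-\C\|_\infty+\|\pi_0-\pi^*(0)\|_2^2\big)
$$
whenever the right-hand side is small enough.
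\end{corollary}

\begin{proof}
A weak solution has $\RR\le0$. For a viscous evolution, \eqref{power} holds with the stress $\C'e$, and $\Sigma\cdot\dot\pi^*\le H(\dot\pi^*)+C\,\dist(\Sigma,K)$. For small $\e$ we have $Cr-c_F\psi(r)/\e\le C'\e$ for all $r\ge0$. Hence \eqref{visc} and \eqref{apriori} give $\RR\le C(\e+\|\C'-\C\|_\infty)$. By linear elasticity $\Delta(0)\le C(\|\C'-\C\|_\infty+\|\pi_0-\pi^*(0)\|_2^2)$. In both situations $\Delta$ is continuous, and \eqref{stab} prevents it from reaching $\rho$. So \eqref{stab} holds with $t_1=T$.
\end{proof}

The next result concerns the globally stable quasistatic evolutions of Young measures of \cite[Definition~4.6]{GS}, read in dimension $n$, with regular generating sequences as in \cite[Remark~4.5]{GS}. Such an evolution consists of $u(t)$, $e(t)$, and a system $\boldsymbol\mu$ of generalized Young measures for $\pi$, all weakly$^*$ left continuous. At any finite set of times $t_i$ it is jointly generated by triples in $A(w(t_i))$ and integrable internal variables, with strongly convergent elastic strains. It satisfies the energy balance (ev2) and the global stability condition (ev1). The latter says that no increment $(\tilde u,\tilde e,\tilde p)\in A(0)$, $\tilde z\in L^1$, lowers $\QQ+\V$ by more than $\HH(\tilde p,\tilde z)$.

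\begin{corollary}\label{cor:glob}
In case {\rm(b)} of Theorem~\ref{thm:main} the classical solution is a globally stable quasistatic evolution. It is the only globally stable quasistatic evolution of Young measures on $[0,T]$ with its initial and boundary data.
\end{corollary}

\begin{proof}
The energy balance follows from the flow rule. Let $t_1>0$, and consider the history which equals the classical solution before $t_1$ and makes a given increment at $t_1$. Its residual vanishes before $t_1$, and $\RR(t_1)$ is the change of $\QQ+\V$ plus $\HH(\tilde p,\tilde z)$. If $\RR(t_1)<0$, then \eqref{stab} shows that the increment is zero, which is absurd. This proves (ev1) for $t_1>0$, and for $t_1=0$ by continuity.

Now let $(u,e,\boldsymbol\mu)$ be any globally stable evolution with the same data. By (ev2), $e$ is bounded in $L^2$. Let $\ol{V'}(t)\in L^\infty(\Om)$ be the weak$^*$ limit of $V'(z)$ along sequences generating $\boldsymbol\mu_t$. It is weakly$^*$ left continuous. Test (ev1) with small positive multiples of $(\dot u^*-\dot w,\dot e^*-E\dot w,\dot p^*)$ and $\dot z^*$. For a.e.\ $t$ we get
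\begin{equation}\label{ympower}
\langle\sigma,E\dot w\rangle\le\langle\sigma,\dot e^*\rangle+\langle\ol{V'},\dot z^*\rangle+\HH(\dot\pi^*)\,.
\end{equation}
Fix a subdivision $(t_i)$ of $[0,T]$ and generating sequences $(u_k^i,e_k^i,\pi_k^i)$. Let $[t]=t_i$ be the last subdivision point not exceeding $t$. Consider the histories
$$
t\mapsto\big(u_k^i+w(t)-w(t_i),\ e_k^i+Ew(t)-Ew(t_i),\ \pi_k^i\big)\,.
$$
Their initial distances $\Delta_k(0)$ tend to $0$. By (ev2) and \eqref{ympower}, $\limsup_k\sup_t\RR_k(t)$ is at most
$$
\int_0^T\big(|\langle\sigma([s])-\sigma(s),\dot e^*(s)\rangle|+|\langle\ol{V'}([s])-\ol{V'}(s),\dot z^*(s)\rangle|\big)\,ds+o(1)\,,
$$
where $o(1)$ tends to $0$ with the mesh. By left continuity the integral tends to $0$ with the mesh as well. Any given $t$ can be included in all the subdivisions. Then \eqref{stab} shows that $e(t)=e^*(t)$ and that the sequences generating $\boldsymbol\mu_t$ converge to $\pi^*(t)$ in $L^1$. Hence $\boldsymbol\mu_t=\delta_{\pi^*(t)}$ and $u(t)=u^*(t)$.
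\end{proof}

\begin{remark}\label{rem:sharp}
Neither threshold in (st1) and (st2) can be raised. If $\sigma^*_D\notin K_{sh}$ at some point, the convergence in Corollary~\ref{cor:visc} fails whenever Theorem~\ref{thm:imp} applies.

Suppose next that a homogeneous solution is at yield at a time $t_1>0$, with $-\nu_0^2V''(z^*)>h_c(N)=2Q(N-a\odot b)$. For bounded $\lambda\ge0$, the increment $s(v,Ev-\lambda N,\lambda\nu)$ has residual $s^2\mathcal I_{t_1}(v,\lambda)+o(s^2)$ as $s\to0^+$. Take $\lambda=\varphi\,\chi(kx\cdot b)$ and $v=k^{-1}\varphi\,\phi(kx\cdot b)\,a$, where $0\le\varphi\in C_c^\infty(\Om)$, $\chi$ is a periodic characteristic function with mean $\vartheta$, and $\phi'=\chi-\vartheta$. As $k\to\infty$,
$$
\mathcal I_{t_1}(v,\lambda)\to\tfrac12\big(\vartheta\,(h_c(N)+\nu_0^2V''(z^*))+O(\vartheta^2)\big)\|\varphi\|_2^2\,.
$$
This is negative for small $\vartheta$, so \eqref{stab} fails for arbitrarily small increments.
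\end{remark}

\begin{remark}\label{rem:slow}
For slow softening (st2) follows from (st1). Indeed, Step~2 of the proof of Proposition~\ref{prop:gar} shows that $\ell(\Sigma^*,y)\ge\varkappa|y|$ on $\Lambda{\times}\R$, whereas $\ell(\Sigma^*,\nu)=d$ for $d\le r_K$. Hence $N$ stays away from $\Lambda$ where $d\le\varkappa/2$. So (st2) holds, with a smaller $\eta$ independent of $M_V$, as soon as $M_V$ is small. For homogeneous solutions, as $M_V\to0$, stability is therefore decided by $K_{sh}$ alone, up to a margin which tends to zero.
\end{remark}

\section{An example}\label{sec:ex}

Let $n=3$ and $\C\xi=2\mu\xi_D+\kappa(\tr\xi)I$, with $\mu\ge1$ and a fixed ratio $\kappa/\mu$. As in \cite[Section~5]{GS}, we take
$$
K:=\{(\sigma,\zeta):|\sigma|^2+\zeta^2\le1\}\,,\qquad V(\theta):=\tfrac12-\tfrac12\sqrt{1+\theta^2}\,,\qquad w(t,x):=t\xi_0x\,,
$$
with $p_0=0$ and $z_0=\theta_0>0$ constant. Then $b_V=M_V=\frac12$. The yield radius $k(\theta):=(1-V'(\theta)^2)^{1/2}$ decreases strictly on $[0,\infty)$ from $1$ to $\sqrt3/2$, and $H_\infty(\xi)=\frac{\sqrt3}2|\xi|$.

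The matrix $\xi_0$ is symmetric and trace free, with $|\xi_0|=1$ and $\det\xi_0\ne0$, so that $\xi_0\notin\Lambda$. If $\xi_1\ge\xi_2\ge\xi_3$ are its eigenvalues, then
$$
s_0:=\max\{\xi_0{\,:\,}\xi:\ \xi\in\Lambda,\ |\xi|=1\}=\frac{\xi_1-\xi_3}{\sqrt2}\in\Big[\frac{\sqrt3}2,1\Big)\,.
$$
The value $s_0=\sqrt3/2$ corresponds to uniaxial tension or compression.

The homogeneous solution has $u^*=w$ and is elastic up to $t_0:=k(\theta_0)/(2\mu)$. For $t\ge t_0$ it is given by
\begin{equation}\label{homog}
\sigma^*=k(z^*)\xi_0\,,\qquad p^*=\Big(t-\frac{k(z^*)}{2\mu}\Big)\xi_0\,,\qquad t=\frac{k(z^*)}{2\mu}+\int_{\theta_0}^{z^*}\frac{k(\theta)}{|V'(\theta)|}\,d\theta\,.
\end{equation}
Since $k/|V'|\ge\sqrt3$ and $|k'|\le1$, the last equation defines an increasing Lipschitz function $z^*(t)$, which tends to $+\infty$. Thus \eqref{homog} is a classical solution, and $|\sigma^*|$ is strictly decreasing for $t\ge t_0$.

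\begin{theorem}\label{thm:ex}
{\rm(a)} Assume that $s_0k(\theta_0)<\sqrt3/2$, as is the case for every $\theta_0>0$ under uniaxial loading. There is $\mu_0$ such that the following holds for all $\mu\ge\mu_0$ and $T>0$. The homogeneous solution is the unique globally stable quasistatic evolution of Young measures with these data. It is also the limit of the viscous evolutions, with the estimate of Corollary~\ref{cor:visc}.

{\rm(b)} Assume that $s_0k(\theta_0)>\sqrt3/2$, and let $F$ be given by \eqref{perz}. For all $\mu\ge1$ and $T\ge t_0$ there are $\e_j\to0$ and smooth $\C_j\to\C$ uniformly such that the viscous stresses converge weakly to a limit different from $\sigma^*$.
\end{theorem}

\begin{proof}
In case (b) we have $\sigma^*(t)\notin K_{sh}$ for $t$ near $t_0$, and Theorem~\ref{thm:imp} applies.

To prove (a), multiply $u$, $w$, $e$, $p$, and $z$ by $\mu$. This leaves $\Sigma$ and $K$ unchanged and multiplies all energies by $\mu$. It replaces $\C$ by the fixed tensor $\C/\mu$, the viscosity by $\e/\mu$, and $V$ by $\mu V(\cdot/\mu)$. The new potential has $b_V=\frac12$ and $M_V=1/(2\mu)$.

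Condition (st1) holds for every $\eta<\sqrt3/2-s_0k(\theta_0)$. Where $d\le\frac14$, the matrix $N=\sigma^*/|\Sigma^*|$ is a multiple of $\xi_0$ of norm at least $\frac12$. There $h_c(N)\ge\frac14h_c(\xi_0)>0$, while $h\le1/(2\mu)$. So we can fix $\eta$, independent of $\mu$ and $T$, such that (st1), (st2), and \eqref{mild} hold with strict inequalities for large $\mu$. Since $\Sigma^*$ does not depend on $x$, we are in case (b) of Theorem~\ref{thm:main}. Corollaries~\ref{cor:visc} and~\ref{cor:glob} give the conclusion.
\end{proof}

\begin{remark}
The verification of (st2) did not use the assumption on $s_0k(\theta_0)$, and for a homogeneous solution (st2) implies (st3) by \eqref{mult}. So in case (b), for large $\mu$, the conditions of Rice and Hill hold at all times, and yet the solution is unstable under uniformly small imperfections. This happens whenever $\xi_0$ is close enough to a simple shear. In dimension two every trace free symmetric matrix is a simple shear, which explains the disagreement found in \cite[Remark~5.2]{GS}.
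\end{remark}

\begin{remark}
Case (a) also yields stable softening solutions which are not homogeneous. Start from the state \eqref{homog} at a time $t_1>t_0$, and perturb $\dot w$ slightly in $C([t_1,T];C^{1,\alpha}(\ol\Om))$, with $0<\alpha<1$. As long as the whole body flows, \eqref{system} reads
$$
\dot\pi=\lambda\nu\,,\qquad\dot e=E\dot u-\lambda N\,,\qquad\div\C\dot e=0\,,\qquad\lambda=\frac{\C N{\,:\,}E\dot u}{\C N{\,:\,}N+\nu_0^2V''(z)}\,,
$$
with $\nu=\Sigma/|\Sigma|$ and $\dot u=\dot w$ on $\partial\Om$. These equations preserve $|\Sigma|=1$. Along \eqref{homog} the linear system for $\dot u$ has constant coefficients and is strongly elliptic by (st2). By the Schauder estimates it is uniquely solvable in $C^{1,\alpha}(\ol\Om)$, and this persists for nearby coefficients in $C^\alpha(\ol\Om)$. We thus have a locally Lipschitz differential equation for $(e,\pi)$ in $C^\alpha(\ol\Om)$. By continuous dependence its solution exists on $[t_1,T]$, stays close to \eqref{homog}, and has $\lambda>0$. It is therefore a classical solution to which Theorem~\ref{thm:main}(b) and its corollaries apply.
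\end{remark}

\frenchspacing
\end{document}
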